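\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cC}{{\mathcal{C}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{A classification of finitely generated normal subgroups in right angled Artin pro-$\cC$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
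Let $\cC$ be a class of finite groups closed under subgroups, quotients and extensions, and let $G=G_\Gamma$ be a pro-$\cC$ RAAG. We determine which closed normal subgroups of $G$ are finitely generated, finitely presented or of type $FP_n$. In particular, a full normal subgroup $N$ is finitely generated if and only if $NG_S$ is open for every set of vertices $S$ that separates $\Gamma$, and then the centre of $G/N$ has index at most $2^{d(N)}$. This strengthens a theorem of Kochloukova and Zalesskii, removes the discrete embedding hypothesis from their $FP_n$ criterion, and extends their pro-$p$ criteria to every $\cC$. The main tool is a uniform bound for the number of generators and the cohomology of coabelian subgroups of a discrete RAAG.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cC$ is a non-trivial class of finite groups closed under subgroups, quotients and extensions, and $\pi(\cC)$ is the set of primes dividing the order of some group in $\cC$. Let $\Gamma$ be a finite simplicial graph with vertex set $V$. We write
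$$A_\Gamma=\langle V\mid [v,w]=1 \hbox{ for every edge } \{v,w\}\rangle$$
for the discrete right angled Artin group (RAAG) and $G=G_\Gamma$ for its pro-$\cC$ completion, the pro-$\cC$ RAAG. A subset $S\subseteq V$ generates the standard subgroups $A_S\leq A_\Gamma$ and $G_S\leq G$. Subgroups of profinite groups are closed, generation is topological, and $d(N)$ is the least number of generators of $N$.

The finiteness properties of coabelian subgroups of $A_\Gamma$ are known from the work of Bestvina and Brady \cite{BB}, Meier, Meinert and VanWyk \cite{MMV}, and Bux and Gonzalez \cite{BG}. Call a subgroup \emph{full} if it meets each indecomposable standard direct factor non-trivially. Casals-Ruiz and Lopez de Gamiz Zearra \cite{CL} proved that the quotient of $A_\Gamma$ by a finitely generated full normal subgroup is finite-by-abelian. Kochloukova and Zalesskii \cite[Theorem A]{KZ} proved the same for $G_\Gamma$.

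This condition is far from sufficient for finite generation. In the pro-$p$ case \cite[Theorems C, D, E]{KZ} also give criteria for a coabelian subgroup $N$ to be finitely generated or of type $FP_n$. The $FP_n$ criterion assumes that $N$ is \emph{weakly discretely embedded}, that is, some automorphism of $G$ takes $N$ to the closure of a coabelian subgroup of $A_\Gamma$. For direct products of free profinite groups, the virtual surjection theorem of Cohen and Shusterman \cite{CS} gives a sufficient condition for $FP_n$. We know of no earlier criterion for general $\cC$ and $\Gamma$.

We say that $v\in V$ is \emph{central} if it is adjacent to all other vertices. A normal subgroup $N$ of $G$ is \emph{essential} if $N\not\leq G_{V\setminus\{v\}}$ for every non-central $v$. Subgroups containing $G'$ are essential, and so are full normal subgroups, by \cite[Lemma 4.2]{KZ}. An arbitrary normal subgroup is essential in a minimal standard subgroup containing it, and that subgroup is again a pro-$\cC$ RAAG. Thus the theorems below cover all normal subgroups. We call $S\subseteq V$ \emph{separating} if the subgraph spanned by $V\setminus S$ has at least two components.

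\medskip
{\bf Theorem A.} {\it Let $N$ be an essential normal subgroup of the pro-$\cC$ RAAG $G=G_\Gamma$. The following are equivalent:

(a) $N$ is finitely generated;

(b) for some $p\in\pi(\cC)$, the group $H^1(N_0,\F_p)$ is finite for every open subgroup $N_0$ of $N$;

(c) $NG_S$ is open in $G$ for every separating set $S$.

When these hold, the centre of $G/N$ has index at most $2^{d(N)}$, and $d(N)$ is bounded in terms of $\Gamma$ and the indices $[G:NG_S]$ in (c).}

\medskip
By Schur's theorem, $G/N$ is then finite-by-abelian, with commutator subgroup of order bounded in terms of $d(N)$ alone. The exponential dependence on $d(N)$ cannot be avoided (Example \ref{ex-exp}). The implication (c)$\Rightarrow$(a) has no analogue for subnormal subgroups (Example \ref{ex-subnormal}). Corollary \ref{graph-products} extends the equivalence of (a) and (c) to graph products.

To describe the higher finiteness properties, let $\Delta$ be the flag complex of $\Gamma$ and $\Delta_W$ the full subcomplex on $W\subseteq V$. A complex is $m$-acyclic over a field $\F$ if its reduced homology over $\F$ vanishes in degrees $\leq m$; so $(-1)$-acyclic means non-empty. We call $S\subseteq V$ \emph{$n$-critical over $\F$} if $\Delta_{V\setminus S}$ is not $(n-1)$-acyclic over $\F$. The $1$-critical sets are $V$ and the separating sets. For a set of primes $\pi$ put $\Z_\pi=\prod_{p\in\pi}\Z_p$.

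\medskip
{\bf Theorem B.} {\it Let $N$ be an essential normal subgroup of the pro-$\cC$ RAAG $G=G_\Gamma$, let $n\geq1$ and let $\emptyset\neq\pi\subseteq\pi(\cC)$. The following are equivalent:

(a) $N$ is of type $FP_n$ over $\Z_\pi$;

(b) $H^i(N_0,\F_p)$ is finite for all $p\in\pi$, all $i\leq n$ and every open subgroup $N_0$ of $N$;

(c) $NG_S$ is open in $G$ whenever $S$ is $n$-critical over $\F_p$ for some $p\in\pi$.

Moreover, $N$ is finitely presented as a pro-$\cC$ group if and only if these conditions hold for $n=2$ and $\pi=\pi(\cC)$.}

\medskip
{\bf Corollary C.} {\it Let $N$ be a normal subgroup of $G=G_\Gamma$ with $G/N$ abelian. Then $N$ is finitely generated (respectively, of type $FP_n$ over $\Z_\pi$) if and only if the same holds for every $N_0\geq N$ with $G/N_0$ infinite procyclic.}

\medskip
For pro-$p$ groups the last condition reads $G/N_0\simeq\Z_p$. So \cite[Theorem E(b)]{KZ} holds without the assumption that $N$ is weakly discretely embedded.

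The main difficulty lies in the implications (c)$\Rightarrow$(a). Outside the pro-$p$ case, type $FP_n$ requires bounds on cohomology that are uniform in the coefficient module, and finite generation is not a cohomological property at all \cite{Da}. Also, $N$ need not be the closure of a discrete subgroup. We therefore work with the open subgroups above $N$, and control all of them at once by the following theorem on discrete groups.

\medskip
{\bf Theorem D.} {\it For every $\Gamma$ and $k\geq1$ there is a constant $c=c(\Gamma,k)$ with the following property. Let $\F$ be a field, $n\geq 1$ and $A_\Gamma'\leq H\leq A_\Gamma$. Suppose that $A_\Gamma/HA_S$ has exponent dividing $k$ whenever $S$ is $n$-critical over $\F$. Then $d(H)\leq c$, and
$$\dim H^i(H,M)\leq c\dim M$$
for all $i\leq n$ and all finite dimensional $\F H$-modules $M$.}

\medskip
The finiteness properties of each individual $H$ are known from \cite{MMV}. What is new is that $c$ does not depend on $H$. The proof embeds $A_\Gamma$ in a larger RAAG depending only on $\Gamma$, $k$ and the critical sets, and applies Morse theory to the distance from a zonotope. Such distance functions were used for buildings by Bux, K\"ohl and Witzel \cite{BKW}.

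Section 3 proves that the conditions (c) are necessary, Section 4 proves Theorem D, and Section 5 completes the classification.

\section{Preliminaries}

\subsection{Pro-$\cC$ RAAGs acting on pro-$\cC$ trees}

General references are \cite{R} and \cite{RZ}. We regard $A=A_\Gamma$ as a dense subgroup of $G$. Since $\cC$ is closed under extensions, an open subgroup $U$ of $G$ is the pro-$\cC$ completion of $U\cap A$. Each $G_S$ is a retract of $G$ and is the pro-$\cC$ RAAG on the subgraph spanned by $S$. We write $\lk(v)$ for the set of neighbours of $v$, and $\st(v)=\lk(v)\cup\{v\}$.

Fix $v\in V$ and put $G_1=G_{V\setminus\{v\}}$ and $B=G_{\lk(v)}$. Then $G$ is the proper pro-$\cC$ HNN extension of $G_1$ in which the stable letter $v$ centralizes $B$. Its standard graph $T_v$ has vertex space $G/G_1$ and edge space $G/B$, and the edge $gB$ joins $gG_1$ to $gvG_1$. It is a pro-$\cC$ tree \cite[Proposition 3.8]{ZM}. This means that for every $p\in\pi(\cC)$ it is a pro-$p$ tree, that is, its augmented chain complex
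\begin{equation}\label{tree}
0\to\F_p[[G/B]]\to\F_p[[G/G_1]]\to\F_p\to0
\end{equation}
is exact. We also use that a finite $p$-group acting on a pro-$p$ tree fixes a vertex \cite[Theorem 4.1.8]{R}.

Order $V$ linearly. Cliques are allowed to be empty. For a clique $\sigma$ and $v\in\sigma$ put $\epsilon(v,\sigma)=(-1)^{|\{w\in\sigma\,:\,w<v\}|}$. Let $X_\Gamma$ be the universal cover of the Salvetti complex. It is a contractible cube complex on which $A$ acts freely. It has one cube $(g,\sigma)$, said to be of type $\sigma$, for each $g\in A$ and each clique $\sigma$. The vertices of this cube are $g\prod_{v\in\tau}v$ for $\tau\subseteq\sigma$. The cellular chain complex is free over $\Z A$ on the cubes $c_\sigma=(1,\sigma)$, with
\begin{equation}\label{diff}
\partial c_\sigma=\sum_{v\in\sigma}\epsilon(v,\sigma)(v-1)c_{\sigma\setminus\{v\}}.
\end{equation}
Let $\mathcal F_\Gamma$ be the complex of free $\F_p[[G]]$-modules defined by the same formula. For the pro-$p$ case of the next lemma see \cite{Lo} and \cite[Lemma 6.1]{KZ}.

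\begin{lemma}\label{good}
Let $p\in\pi(\cC)$. Then $\mathcal F_\Gamma$ is a resolution of $\F_p$. If $U$ is open in $G$ and $M$ is a finite $\F_p[[U]]$-module, then $H^i(U,M)\simeq H^i(U\cap A,M)$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. The $c_\sigma$ with $v\notin\sigma$ span a subcomplex, which is induced from the resolution for $G_1$. Up to signs, the quotient is induced from the resolution for $B$, shifted by one degree. So the subcomplex has homology $\F_p[[G/G_1]]$ in degree $0$ only, and the quotient has homology $\F_p[[G/B]]$ in degree $1$ only. The connecting map is the injection in \eqref{tree}, and the first claim follows.

Hence the same cochain complex computes the cohomology of $G$ and of $A$ with coefficients in a finite $\F_p[[G]]$-module. Shapiro's lemma gives the second claim.
\end{proof}

\subsection{Flag complexes}

Fix a field $\F$. Call a chain complex \emph{$n$-exact} if its homology vanishes in degrees $\leq n$. A non-negative $n$-exact complex of free modules splits in these degrees, so it stays $n$-exact after tensoring with any module.

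For $W\subseteq V$ and a clique $\tau\subseteq V\setminus W$, let $C(\tau,W)$ be the complex of $\F$-vector spaces with a basis element $c_\sigma$ in degree $|\sigma|$ for each clique $\sigma$ with $\sigma\setminus W=\tau$, and with differential
$$c_\sigma\mapsto\sum_{v\in\sigma\cap W}\epsilon(v,\sigma)c_{\sigma\setminus\{v\}}.$$
Up to signs, this is the augmented chain complex of $\lk_\Delta(\tau)\cap\Delta_W$, shifted by $|\tau|+1$. In particular, $S$ is $n$-critical if and only if $C(\emptyset,V\setminus S)$ is not $n$-exact. The next lemma relates critical sets to the link conditions of \cite{MMV,BG,PS}. The subcomplexes $\Delta_W$ also appear in Denham's description \cite{De} of the homology of $A_\Gamma'$.

\begin{lemma}\label{links}
The set $V\setminus W$ contains no $n$-critical set if and only if $C(\tau,W)$ is $n$-exact for every clique $\tau\subseteq V\setminus W$.
\end{lemma}

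\begin{proof}
The first condition says that $C(\emptyset,W')$ is $n$-exact for all $W'\supseteq W$. Filter $C(\emptyset,W')$ by $|\sigma\setminus W|$. The $j$-th quotient is the direct sum of the $C(\tau,W)$ with $\tau\subseteq W'\setminus W$ and $|\tau|=j$. So the second condition implies the first.

For the converse, use induction on $|\tau|$ and take $W'=W\cup\tau$. The last quotient of the filtration is $C(\tau,W)$, and the kernel of $C(\emptyset,W')\to C(\tau,W)$ is $n$-exact by induction. The long exact sequence shows that $C(\tau,W)$ is $n$-exact.
\end{proof}

\subsection{Homological finiteness properties of pro-$\cC$ groups}

A profinite group $N$ is of type $FP_n$ over $\Z_\pi$ if the trivial $\Z_\pi[[N]]$-module $\Z_\pi$ has a projective resolution that is finitely generated in degrees $\leq n$. Part (a) of the next lemma can be found in \cite[Theorem 2.14]{GJPZ} for one prime and in \cite{CS} in general. Part (b) is the pro-$\cC$ form of Lubotzky's theorem \cite[Theorem 0.3]{Lu}. We recall the arguments.

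\begin{lemma}\label{criterion}
Let $N$ be a pro-$\cC$ group.

(a) $N$ is of type $FP_n$ over $\Z_\pi$ if and only if there is a constant $c$ with $\dim H^i(N,M)\leq c\dim M$ for all $i\leq n$, $p\in\pi$ and all simple $\F_p[[N]]$-modules $M$.

(b) $N$ is finitely presented as a pro-$\cC$ group if and only if it is finitely generated and of type $FP_2$ over $\Z_{\pi(\cC)}$.
\end{lemma}

\begin{proof}
Modulo its radical, a profinite module $\Omega$ is a product of simple modules. Comparing multiplicities with those of a free module, we see that $\Omega$ is finitely generated if and only if $\dim\Hom_N(\Omega,M)/\dim M$ is bounded for simple $M$.

(a) The condition is clearly necessary. Conversely, let $0\to\Omega\to P_{i-1}\to\dots\to P_0\to\Z_\pi\to0$ be exact, with the $P_j$ free of finite rank and $1\leq i\leq n$. The exact sequence $\Hom_N(P_{i-1},M)\to\Hom_N(\Omega,M)\to H^i(N,M)$ shows that $\Omega$ is finitely generated. So the resolution can be continued.

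(b) Write $N=F/R$ with $F$ free pro-$\cC$ of finite rank. There is an exact sequence
$$H^1(F,M)\to\Hom_N(R^{ab},M)\to H^2(N,M)\to0.$$
By (a), $N$ is of type $FP_2$ if and only if the module $R^{ab}$ is finitely generated. This holds if $R$ is finitely generated as a normal subgroup.

For the converse, consider the maximal proper $F$-invariant open subgroups $R_j$ of $R$ with $R/R_j$ non-abelian. The group $R$ maps onto the product of any finitely many of the $R/R_j$. By compactness some $x\in R$ lies in no $R_j$. Take $x$ together with lifts of module generators of $R^{ab}$. This set lies in no maximal proper $F$-invariant open subgroup of $R$, so it generates $R$ as a normal subgroup.
\end{proof}

Finally, we use Schur's theorem in the following form: if the centre of a group has finite index $m$, then the commutator subgroup is finite, of order bounded in terms of $m$. It enters here in the same way as in \cite{CL,KZ}.

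\section{Normal subgroups of pro-$\cC$ RAAGs with finite cohomology}

In this section $p\in\pi(\cC)$ is fixed and $N$ is a normal subgroup of $G=G_\Gamma$. For finitely generated full $N$, the conclusion of the next proposition is contained in the proof of \cite[Theorem 4.4]{KZ}. Our hypothesis is weaker and the argument is different.

\begin{proposition}\label{centre}
Suppose that $N$ is essential and that $H^1(N_0,\F_p)$ is finite for every open subgroup $N_0$ of $N$. Then $NG_{\st(v)}$ is open for every $v\in V$. Consequently the centre of $G/N$ is open.
\end{proposition}

\begin{proof}
The second statement follows from the first, because $NG_{\st(v)}/N$ centralizes $vN$.

Suppose that $NG_{\st(v)}$ is not open, and let $G_1$, $B$ and $T=T_v$ be as in Section 2.1. Then $v$ is not central, so $N\not\leq G_1$. Let $N_0\leq N$ be normal in $G$. The subgroup $N_0B$ is not open. Also $N_0B\neq N_0G_1$, since otherwise $NG_{\st(v)}=G$. Hence, as $U$ runs over the sufficiently small open normal subgroups of $G$ containing $N_0$,
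\begin{equation}\label{indices}
[G:UG_1]\leq\tfrac12[G:UB]\quad\hbox{and}\quad[G:UB]\hbox{ is unbounded.}
\end{equation}
Let $D$ be the kernel of the maximal pro-$p$ quotient of $N$. Then $D$ is normal in $G$ and $\Hom(D,\F_p)=0$. We distinguish two cases.

1) Suppose that $D\not\leq B$. Choose an open subgroup $B_1\geq B$ with $D\not\leq B_1$. Put $M_0=\F_p[G/B_1]$ and $M=M_0/M_0^D$. The coset $B_1$ gives a non-zero element of $M^B$. On the other hand $M^D$ embeds in $H^1(D,M_0^D)=0$, so $M^N=0$. By inflation-restriction, $H^1(U,M)$ embeds in $H^1(N,M)$ for every open normal $U\geq N$. The group $H^1(N,M)$ is finite, by the hypothesis applied to the kernel of the action of $N$ on $M$.

Let $L$ be the $G$-module of functions $G/U\to M$, so that $H^1(G,L)\simeq H^1(U,M)$. From \eqref{tree} we obtain an exact sequence $L^{G_1}\to L^B\to H^1(G,L)$. Counting orbits on $G/U$ and using \eqref{indices} with $N_0=N$, we get
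$$\dim H^1(U,M)\geq[G:UB]\dim M^{U\cap B}-[G:UG_1]\dim M^{U\cap G_1}\geq\tfrac12[G:UB].$$
The right hand side is unbounded, a contradiction.

2) Suppose that $D\leq B$, so that $D$ acts trivially on $T$. Choose an open normal subgroup $U_0$ of $G$ with $N\not\leq U_0G_1$, and put $N_0=N\cap U_0$. Consider the $G$-module
$$Z=H_1(T/N_0,\F_p)=\Ker\big(\F_p[[G/N_0B]]\to\F_p[[G/N_0G_1]]\big).$$
By \eqref{tree} it is a quotient of $H_1(N_0,\F_p)$, so it is finite. If $Z=0$, then $T/N_0$ is a pro-$p$ tree, and the finite $p$-group $N/N_0D$ fixes one of its vertices. As $N$ is normal, this gives $N\leq N_0G_1$, contrary to the choice of $U_0$. So there is a non-zero $z\in Z$.

Choose an open normal $U_1\geq N_0$ that fixes $z$ and is so small that $z$ has non-zero image in $\F_p[G/U_1B]$. Let $N_0\leq U'\leq U\leq U_1$ with $U,U'$ open and normal in $G$. The fibres of $G/U'B\to G/U_1B$ are $U_1$-orbits of size $[U_1B:U'B]$. The image of $z$ in $\F_p[G/U'B]$ is constant on each fibre, and its sum over some fibre is non-zero. Therefore $[U_1B:U'B]$ is prime to $p$. Hence so is $[UB:U'B]=[U:U'(U\cap B)]$, and so is its divisor $[UG_1:U'G_1]=[U:U'(U\cap G_1)]$.

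Thus all fibres of $T/U'\to T/U$ are $U$-orbits of size prime to $p$. Given a $1$-cycle on $T/U$, lift it to the unique $1$-chain on $T/U'$ that is constant on fibres and maps to it. The boundary of the lift is constant on fibres and maps to zero, so it is zero. Hence $H_1(T/U',\F_p)\to H_1(T/U,\F_p)$ is onto. Passing to the inverse limit, $Z$ maps onto $H_1(T/U,\F_p)$. But
$$\dim H_1(T/U,\F_p)\geq[G:UB]-[G:UG_1],$$
which is unbounded by \eqref{indices}. This contradicts the finiteness of $Z$.
\end{proof}

\begin{proposition}\label{bound}
If $N$ is finitely generated and the centre of $G/N$ is open, then this centre has index at most $2^{d(N)}$.
\end{proposition}

\begin{proof}
Let $G_0/N$ be the centre of $G/N$. Put $\Phi=G/G_0$ and $m_v=[G:G_0G_{\st(v)}]$, and let $A$ act on $L=\Q_p[\Phi]$ by left multiplication.

Choose $l_v\in L^{A_{\st(v)}}$ for each $v$. For adjacent $v,w$ we have $l_v+vl_w=l_w+wl_v$, so $v\mapsto l_v$ extends to a derivation $A\to L$. If this derivation is inner, then $l_v\in(v-1)L\cap L^{\langle v\rangle}=0$ for all $v$. We obtain an embedding of $\Phi$-modules
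$$\bigoplus_{v\in V}L^{A_{\st(v)}}\longrightarrow H^1(A,L)\simeq\Hom(G_0\cap A,\Q_p)=\Hom(G_0,\Q_p),$$
where $\Phi$ acts on $L$ by right multiplication and on the last term by conjugation. The summand $L^{A_{\st(v)}}$ is a transitive permutation module of dimension $m_v$, so its $\Phi$-invariants have dimension $1$.

The kernel of the restriction $\Hom(G_0,\Q_p)\to\Hom(N,\Q_p)$ is $\Hom(G_0/N,\Q_p)$, on which $\Phi$ acts trivially. Hence
$$\sum_{v\in V}(m_v-1)\leq\dim\Hom(N,\Q_p)\leq d(N).$$
The intersection of the subgroups $G_0G_{\st(v)}$ is central modulo $N$, so it equals $G_0$. Therefore $[G:G_0]\leq\prod_v m_v\leq\prod_v2^{m_v-1}\leq2^{d(N)}$.
\end{proof}

\begin{proposition}\label{necessary}
Suppose that the centre of $G/N$ is open and that $H^i(N,\F_p)$ is finite for $i\leq n$. Then $NG_S$ is open whenever $S$ is $n$-critical over $\F_p$.
\end{proposition}

\begin{proof}
By Schur's theorem $N$ is open in $NG'$. By the Hochschild--Serre spectral sequence, $H^i(NG',\F_p)$ is finite for $i\leq n$. So we may replace $N$ by $NG'$ and assume that $Q=G/N$ is abelian.

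Put $\Lambda=\F_p[[Q]]$ and $\mathcal E=\Lambda\otimes_{\F_p[[G]]}\mathcal F_\Gamma$. By Lemma \ref{good}, $H_i(\mathcal E)=H_i(N,\F_p)$. These modules are finite for $i\leq n$, so some open subgroup $Q_0$ of $Q$ acts trivially on all of them.

Let $S\subseteq V$ be such that $\overline Q=G/NG_S$ is infinite. We show that $S$ is not $n$-critical. The image of $Q_0$ in $\overline Q$ is infinite, abelian and finitely generated, so some $q\in Q_0$ has image $\overline q$ of infinite order. Since $(\overline q-1)^{p^j}=\overline q^{\,p^j}-1\neq0$ for all $j$, the element $\overline q-1$ lies outside some prime ideal of the abstract ring $\F_p[[\overline Q]]$. Hence there are a field $\F$ of characteristic $p$ and a ring homomorphism $\psi:\Lambda\to\F$ with $\psi(q)\neq1$ and $\psi(v)=1$ for all $v\in S$.

Inverting $q-1$ turns $\mathcal E$ into an $n$-exact complex of free modules. Therefore $\F\otimes_\Lambda\mathcal E$ is $n$-exact. Put $W=\{v\in V:\psi(v)\neq1\}$, and divide each $c_\sigma$ by $\prod_{v\in\sigma\cap W}(\psi(v)-1)$. By \eqref{diff} this identifies $\F\otimes_\Lambda\mathcal E$ with $\bigoplus_\tau C(\tau,W)$. By Lemma \ref{links}, no subset of $V\setminus W$ is $n$-critical over $\F$, or equivalently over $\F_p$. In particular $S$ is not.
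\end{proof}

\section{Coabelian subgroups of discrete RAAGs: a uniform bound}

In this section all groups are discrete, a field $\F$ and an integer $n\geq1$ are fixed, and ``critical'' means $n$-critical over $\F$.

A homomorphism $\varphi:A_\Gamma\to\Z^d$ extends to a map $\varphi:X_\Gamma\to\R^d$ that is affine on cubes. For a convex set $\Omega\subseteq\R^d$, let $X(\Omega)$ be the subcomplex of cubes mapped into $\Omega$. A cube lies in $X(\Omega)$ exactly when all its vertices do. For $S\subseteq V$ put
$$K_S=\sum_{v\in S}[0,1]\,\varphi(v),$$
and call $K=K_V$ the \emph{zonotope} of $\varphi$.

\begin{proposition}\label{morse}
Let $P$ be a coordinate subspace of $\R^d$ that lies in the linear span of $\varphi(S)$ for every critical set $S$. Then $H_i(X(K+P),X(K);\F)=0$ for $i\leq n$.
\end{proposition}

\begin{proof}
1) \emph{Choice of a metric.} Let $P'$ be the complementary coordinate subspace. Choose $r>0$ such that, in the standard metric, every point of $\Z^d\setminus K$ is at distance $>r$ from $K$, and every point of $\Z^d\setminus(K+P)$ is at distance $>r$ from $K+P$. This is possible since $K$ is compact and the projection of $\Z^d$ to $P'$ is discrete.

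For $\varepsilon>0$ define an inner product on $\R^d$ by
$$\|x+x'\|^2=\varepsilon^2|x|^2+|x'|^2\qquad(x\in P,\ x'\in P'),$$
and let $\Omega_\varepsilon$ be the closed $r$-neighbourhood of $K$ for this norm. By the choice of $r$, the lattice points of $\Omega_\varepsilon$ lie in $K+P$. As $\varepsilon$ decreases to $0$, the complexes $X(\Omega_\varepsilon)$ increase, and their union is $X(K+P)$. So it suffices to fix $\varepsilon$ and prove that $H_i(X(\Omega_\varepsilon),X(K);\F)=0$ for $i\leq n$. From now on we use this inner product.

For a vertex $x$ of $X(\Omega_\varepsilon)$, let $u(x)$ be the vector from the point of $K$ nearest to $\varphi(x)$ to the point $\varphi(x)$. Call $\|u(x)\|$ the height of $x$. If $u(x)$ is orthogonal to $P$, then $u(x)\in P'$ and its standard length is at most $r$; so $u(x)=0$ by the choice of $r$. By the hypothesis on $P$, it follows that
\begin{equation}\label{regular}
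\hbox{if }u(x)\neq0,\hbox{ then }\{v\in V:\langle u(x),\varphi(v)\rangle=0\}\hbox{ contains no critical set.}
\end{equation}
Since $\Omega_\varepsilon$ is compact, there are only finitely many heights $0=r_0<r_1<\cdots$. Let $X_j$ consist of the cubes all of whose vertices have height $\leq r_j$. Then $X_0=X(K)$, and it remains to show that $C_*(X_j,X_{j-1};\F)$ is $n$-exact for $j\geq1$.

2) \emph{Labels of cubes.} Let $e=(g,\sigma)$ be a cube of $X_j$ that is not in $X_{j-1}$, and let $\mathbb B$ be the closed ball of radius $r_j$ about $0$. By convexity,
$$\varphi(g)+K_\sigma=\varphi(e)\subseteq K+\mathbb B=(K_{V\setminus\sigma}+\mathbb B)+K_\sigma.$$
Comparing support functions, we may cancel $K_\sigma$. Thus $\varphi(g)\in K_{V\setminus\sigma}+u$ for some $u\in\mathbb B$, and so $\varphi(e)\subseteq K+u$. Nearest points in $K$ are unique, so $u(x)=u$ for every vertex $x$ of $e$ of height $r_j$. We call $u$ the label of $e$.

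A face of $e$ either lies in $X_{j-1}$ or has the same label. Hence $C_*(X_j,X_{j-1};\F)=\bigoplus_uC^u$, where $C^u$ is spanned by the cubes with label $u$.

3) \emph{The complex $C^u$.} Fix a label $u$. Put $W=\{v:\langle u,\varphi(v)\rangle\neq0\}$, and for $v\in W$ let $s_v$ be the sign of $\langle u,\varphi(v)\rangle$. Let $K^u$ be the face of $K$ on which $\langle u,\cdot\rangle$ is maximal. It consists of the points
\begin{equation}\label{face}
\sum_v a_v\varphi(v)\quad\hbox{with }a_v\in[0,1],\quad a_v=1\hbox{ if }s_v=1,\quad a_v=0\hbox{ if }s_v=-1.
\end{equation}
We have $u(x)=u$ if and only if $\varphi(x)\in K^u+u$. So a cube $e$ has label $u$ if and only if $\varphi(e)\subseteq K+u$ and some vertex of $e$ maps into $K^u+u$.

Let $e$ be such a cube, of type $\sigma$. Let $t(e)$ be its top face, on which $\langle u,\varphi(\cdot)\rangle$ is maximal. Then $t(e)$ has type $\sigma\setminus W$ and maps into $K^u+u$.

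Conversely, let $t$ be a cube of type $\tau$ that maps into $K^u+u$; then $\tau\cap W=\emptyset$. For each clique $\sigma$ with $\sigma\setminus W=\tau$ there is exactly one cube $e$ of type $\sigma$ with top face $t$, and
$$\varphi(e)=\varphi(t)-\sum_{v\in\sigma\cap W}[0,1]\,s_v\varphi(v).$$
By \eqref{face} this set lies in $K+u$, so $e$ has label $u$.

Filter $C^u$ by $\dim t(e)$. The facets of $e$ in a direction $v\in\sigma\setminus W$ have top faces of smaller dimension. Of the two facets in a direction $v\in\sigma\cap W$, one lies in $X_{j-1}$. The other has top face $t(e)$ and occurs in $\partial e$ with coefficient $s_v\epsilon(v,\sigma)$. Multiply each basis element $e$ by $\prod_{v\in\sigma\cap W}s_v$. Then the quotients of the filtration become direct sums of complexes $C(\tau,W)$, one for each $t$. These are $n$-exact by \eqref{regular} and Lemma \ref{links}. Hence $C^u$ is $n$-exact.
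\end{proof}

\begin{proof}[Proof of Theorem D]
Let $\mathcal S$ be the family of critical subsets of $V$. There are finitely many possibilities for $\mathcal S$, so we may let $c$ depend on it. If $\emptyset\in\mathcal S$, then $[A_\Gamma:H]\leq k^{|V|}$, so $X_\Gamma/H$ has at most $(2k)^{|V|}$ cells and we are done. Assume that $\emptyset\notin\mathcal S$.

1) \emph{A larger RAAG, independent of $H$.} Put
$$Y=V\sqcup\{y_{w,S,v}:\ S\in\mathcal S,\ w\in S,\ v\in V\}.$$
Let $\pr:Y\to V$ fix $V$ and send $y_{w,S,v}$ to $w$. Let $\Theta$ be the graph on $Y$ in which distinct vertices are adjacent when their images under $\pr$ are equal or adjacent. Then $A_\Gamma\leq A_\Theta$ and $X_\Gamma\subseteq X_\Theta$.

For $Y_0\subseteq Y$, the map $\pr$ is a homotopy equivalence from the flag complex on $Y_0$ to $\Delta_{\pr(Y_0)}$. Indeed, for any section $s:\pr(Y_0)\to Y_0$, the map $s\circ\pr$ is contiguous to the identity. Hence every critical subset $T$ of $Y$ contains $\pr^{-1}(S)$ for some $S\in\mathcal S$, namely for $S=V\setminus\pr(Y\setminus T)$.

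Take the quotient of $A_\Theta^{ab}=\Z^Y$ by the relations
\begin{equation}\label{relations}
kv=\sum_{w\in S}y_{w,S,v}\qquad(S\in\mathcal S,\ v\in V).
\end{equation}
Each relation eliminates one generator $y_{w,S,v}$, which occurs in no other relation. So the quotient is a free abelian group $\Z^d$ with a basis containing $V$. Let $\varphi:A_\Theta\to\Z^d$ be the quotient map, $J$ its kernel, $K$ its zonotope, and $P\subseteq\R^d$ the coordinate subspace spanned by $\varphi(V)$. By \eqref{relations}, $P$ lies in the span of $\varphi(\pr^{-1}(S))$ for every $S\in\mathcal S$. Proposition \ref{morse}, applied to $\Theta$, gives
\begin{equation}\label{relative}
H_i(X(K+P),X(K);\F)=0\quad\hbox{for }i\leq n.
\end{equation}
The group $J$ acts freely on both complexes, and $X(K)/J$ has at most $c_0=2^{|Y|}\,|K\cap\Z^d|$ cells. Since $0\in K$, we have $X_\Gamma\subseteq X(K+P)$.

2) \emph{A retraction adapted to $H$.} By hypothesis there are integers $a(w,S,v)$ with
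$$v^k\equiv\prod_{w\in S}w^{a(w,S,v)}\pmod H\qquad(S\in\mathcal S,\ v\in V).$$
Define a retraction $\rho:A_\Theta\to A_\Gamma$ by $\rho(y_{w,S,v})=w^{a(w,S,v)}$. The induced map from $A_\Theta$ to the abelian group $A_\Gamma/H$ respects \eqref{relations}. Hence $\rho(J)\leq H$.

3) \emph{Generators.} Since $n\geq1$, \eqref{relative} shows that the inclusion $X(K)\subseteq X(K+P)$ induces a bijection on components. Let $X^0$ be the component of $X(K)$ containing the vertex $1$, and let $J_0$ be its stabilizer in $J$. Then $X^0/J_0$ embeds in $X(K)/J$, and $J_0$ is a quotient of $\pi_1(X^0/J_0)$. So $d(J_0)\leq c_0$.

Let $g\in A_\Gamma'$. Then $g\in J$, so $g$ is a vertex of $X(K)$. It is joined to $1$ in $X_\Gamma\subseteq X(K+P)$, so it lies in $X^0$. Thus $g\in J_0$. It follows that $A_\Gamma'\leq\rho(J_0)\leq H$. As $H/A_\Gamma'\leq\Z^V$, we conclude that $d(H)\leq c_0+|V|$.

4) \emph{Cohomology.} By duality it suffices to bound $\dim H_i(H,M)$. The group $\widetilde H=JH$ preserves $X(K+P)$, and $\rho$ restricts to a retraction $\widetilde H\to H$. Regard $M$ as an $\widetilde H$-module via $\rho$, and write $C_*=C_*(X(K+P);\F)$. The inclusions $X_\Gamma\subseteq X(K+P)\subseteq X_\Theta$ factor the split injection $H_i(H,M)\to H_i(\widetilde H,M)$ through $H_i(M\otimes_{\widetilde H}C_*)$. So it suffices to bound the dimension of the latter space.

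The relative chain complex in \eqref{relative} is an $n$-exact complex of free $\F J$-modules. So for $b\leq n$ the space $H_b(M\otimes_JC_*)$ is a quotient of $H_b(M\otimes_JC_*(X(K);\F))$, and has dimension at most $c_0\dim M$. Consider the Cartan--Leray spectral sequence
$$E^2_{a,b}=H_a\big(\widetilde H/J,\,H_b(M\otimes_JC_*)\big)\Longrightarrow H_{a+b}(M\otimes_{\widetilde H}C_*).$$
The group $\widetilde H/J\simeq\varphi(H)$ is free abelian of rank at most $|V|$. Hence $\dim E^2_{a,b}\leq\binom{|V|}{a}c_0\dim M$ for $b\leq n$. Therefore $\dim H_i(H,M)\leq2^{|V|}c_0\dim M$ for $i\leq n$.
\end{proof}

\section{Classifying normal subgroups of pro-$\cC$ RAAGs by their finiteness properties}

\begin{theorem}\label{sufficient}
Let $N$ be a normal subgroup of $G=G_\Gamma$, let $n\geq1$ and let $\emptyset\neq\pi\subseteq\pi(\cC)$. Suppose that $[G:NG_S]\leq k$ whenever $S$ is $n$-critical over $\F_p$ for some $p\in\pi$. Then $d(N)$ is bounded in terms of $\Gamma$ and $k$, and $N$ is of type $FP_n$ over $\Z_\pi$.
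\end{theorem}

\begin{proof}
If $v$ is not central, then $\lk(v)$ is separating, hence $n$-critical. So the centralizer of each $vN$ has index at most $k$ in $G/N$, and the centre has index at most $k^{|V|}$. By Schur's theorem, the index $m$ of $N$ in $N_1=NG'$ is bounded in terms of $\Gamma$ and $k$.

Let $U\geq N_1$ be open in $G$ and put $H=U\cap A$. Then $H\geq A'$ and $A/HA_S\simeq G/UG_S$ for all $S$. Put $c=c(\Gamma,k!)$. Theorem D and Lemma \ref{good} give
\begin{equation}\label{uniform}
d(U)\leq c\quad\hbox{and}\quad\dim H^i(U,M)\leq c\dim M
\end{equation}
for all $i\leq n$, $p\in\pi$ and all finite $\F_p[[U]]$-modules $M$.

For every open normal subgroup $U_0$ of $G$, the group $N_1/(N_1\cap U_0)\simeq N_1U_0/U_0$ is generated by $c$ elements. Hence $d(N_1)\leq c$.

Let $M$ be a finite $\F_p[[N_1]]$-module, and choose $U_0$ such that $N_1\cap U_0$ acts trivially on $M$. Then $M$ is a module for $N_1U_0$, and $H^i(N_1,M)$ is the direct limit of the $H^i(U,M)$ over the open subgroups $U$ with $N_1\leq U\leq N_1U_0$. By \eqref{uniform}, $\dim H^i(N_1,M)\leq c\dim M$ for $i\leq n$.

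Schreier's inequality and Shapiro's lemma now give the same bounds for $N$, with $mc$ in place of $c$. Apply Lemma \ref{criterion}(a).
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Finite generation and type $FP_n$ pass to open subgroups, so (a) implies (b) in both theorems. Propositions \ref{centre} and \ref{necessary} show that (b) implies (c). Theorem \ref{sufficient} shows that (c) implies (a); for Theorem A we take $n=1$. The bounds in Theorem A follow from Proposition \ref{bound} and Theorem \ref{sufficient}.

Finally, condition (c) of Theorem B implies that $N$ is finitely generated. So the statement on finite presentability follows from Lemma \ref{criterion}(b).
\end{proof}

\begin{proof}[Proof of Corollary C]
All the subgroups concerned contain $G'$, so they are essential. Condition (c) passes from $N$ to every $N_0\geq N$. Conversely, suppose that (c) fails for $N$ and the set $S$. The group $G/NG_S$ is infinite and is a product of finitely many procyclic groups, so it has an infinite procyclic quotient $G/N_0$. Then $N_0G_S=N_0$ is not open, and (c) fails for $N_0$.
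\end{proof}

\begin{remark}
Let $G$ be pro-$p$, let $\chi:G\to\Z_p$ be onto, and put $W=\{v:\chi(v)\neq0\}$. Then $\Ker(\chi)G_S$ is open if and only if $S$ meets $W$. By Theorem B and Lemma \ref{links}, $\Ker(\chi)$ is of type $FP_n$ if and only if $\lk_\Delta(\tau)\cap\Delta_W$ is $(n-1-|\tau|)$-acyclic over $\F_p$ for every clique $\tau\subseteq V\setminus W$. This is the form of the criteria in \cite[Theorems D and E(a)]{KZ}. Note that the cliques with $|\tau|=n$ must be included; for $n=1$ they give the domination condition.
\end{remark}

We now pass to the pro-$\cC$ graph product $\mathcal G$ over $\Gamma$ of non-trivial pro-$\cC$ groups $\mathcal G(v)$. Write $\mathcal G_S$ for the subgroup generated by the $\mathcal G(v)$ with $v\in S$. The decomposition of $\Gamma$ as a join of indecomposable graphs gives $\mathcal G=\mathcal G_1\times\dots\times\mathcal G_r$. We use \cite[Theorem 3.4]{KZ}: if a pro-$\cC$ group that is not virtually procyclic acts faithfully, irreducibly and with finite quotient on a pro-$\cC$ tree, then each of its non-trivial finitely generated normal subgroups acts with finite quotient.

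\begin{corollary}\label{graph-products}
Suppose that the groups $\mathcal G(v)$ are finitely generated, that $\Gamma$ has no central vertex, and that no $\mathcal G_j$ is virtually procyclic. Then a full normal subgroup $N$ of $\mathcal G$ is finitely generated if and only if $N\mathcal G_S$ is open for every separating set $S$.
\end{corollary}

\begin{proof}
Let $N$ be finitely generated and let $S$ be separating. Then $V\setminus S$ lies in one join factor, say the first, and $\mathcal G$ is a non-trivial proper amalgamated product over $\mathcal G_S$. The kernel of its action on the standard tree is the core of $\mathcal G_S$, which is $\mathcal G_2\times\dots\times\mathcal G_r$ by \cite[Lemma 4.2]{KZ}. Apply the quoted theorem to the image of $N$ in $\mathcal G_1$. It shows that $N$ has finitely many orbits of edges, so $N\mathcal G_S$ is open.

Conversely, replace each vertex $v$ by a finite set of pairwise non-adjacent vertices, one for each generator of $\mathcal G(v)$, and join vertices that lie over adjacent vertices. This gives a graph $\Theta$ and an epimorphism $G_\Theta\to\mathcal G$. Let $T$ separate $\Theta$, and let $W\subseteq V$ be the image of its complement. Either $W$ spans a disconnected subgraph, or $W=\{v\}$. In both cases $T$ contains the full preimage of a separating set of $\Gamma$, namely $V\setminus W$ or $\lk(v)$. So the preimage of $N$ in $G_\Theta$ is finitely generated by Theorem \ref{sufficient}, and hence so is $N$.
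\end{proof}

We finish with two examples on the limits of Theorem A.

\begin{example}\label{ex-exp}
Let $F$ be free pro-$\cC$ of rank $2$, and let $F/R$ be a non-abelian finite quotient of order $s$. Take $G=F^m$ and $N=R^m$. Then $d(N)\leq m(s+1)$, while the centre of $G/N$ has index at least $4^m$. So for every $\cC$, a bound independent of $\Gamma$ must be exponential in $d(N)$. We do not claim that the base $2$ is optimal.
\end{example}

\begin{example}\label{ex-subnormal}
Let $p\in\pi(\cC)$ and let $\Gamma$ be a circuit of length $m=p+3$. We construct $H\triangleleft G_0\triangleleft G$, with $G_0$ open, such that $H\backslash G/G_S$ is finite for every separating $S$ but $H$ is not finitely generated.

Let $E$ be the discrete graph product over $\Gamma$ of cyclic groups $C_p$, and let $E_0=\Ker(E\to C_p^V)$. Then $E_0$ is the fundamental group of the finite $2$-complex $\bigcup_\sigma(\operatorname{Cone}C_p)^\sigma\times C_p^{V\setminus\sigma}$, where $\sigma$ runs over the cliques; see \cite{PV}. The Euler characteristic of this complex is
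$$\sum_\sigma(1-p)^{|\sigma|}p^{m-|\sigma|}=p^{m-2}\big(p^2-m(p-1)\big)<0.$$
For a non-adjacent pair $S$ and $g\in E$, the group $E_0\cap E_S^g$ is a non-trivial free group and a retract of $E_0$. These groups fall into finitely many $E_0$-conjugacy classes. So some epimorphism $\psi:E_0\to\Z$ is non-zero on all of them.

Let $G_0=\Ker(G\to C_p^V)$, and let $H$ be the kernel of the epimorphism $G_0\to\Z_{\pi(\cC)}$ induced by $\psi$. Every separating set $S$ contains a non-adjacent pair. Hence $G_0\cap G_S^g$ has open image in $\Z_{\pi(\cC)}$ for all $g\in A$, and $H\backslash G/G_S$ is finite.

On the other hand, since the Euler characteristic is negative, the finitely generated $\F_p[t^{\pm1}]$-module $H_1(\Ker(\psi),\F_p)$ has positive rank, so it maps onto $\F_p[t^{\pm1}]$. For each $j$ we obtain an epimorphism $G_0\to C_p\wr C_{p^j}$ that takes $H$ onto the base group. Thus $d(H)\geq p^j$ for all $j$.
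\end{example}

\end{document}
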